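# A short primal proof of the Elias–Bassalygo bound for Delsarte's linear program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chailloux and Debris-Alazard proved an Elias–Bassalygo bound for the value of Delsarte's linear program in every metric association scheme, by constructing a dual solution. We prove their theorem in a few lines by taking the inner product of two matrices on a single sphere. The proof uses no dual solution, convolution, Krein parameters or group action. The same inequality also proves their second theorem, an MRRW bound, and gives a sharper Elias–Bassalygo bound in which the contributions of different spheres add.

## 1. The theorem and earlier work

### Setting

Let $X$ be a set of $N\ge2$ points. Let $\tau:X\times X\to\{0,\dots,n\}$ be symmetric and onto, with $\tau(x,y)=0$ exactly when $x=y$. Let $D_t$ be the $0/1$ matrix of the relation $\tau(x,y)=t$. These data form a *symmetric association scheme* if the real span of $D_0,\dots,D_n$ is closed under matrix multiplication. The distance induced schemes of [CDA] are special cases.

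We use only the standard facts needed to state the linear program [D73]. All rows of $D_t$ contain the same number $v_t$ of ones. The span of the $D_t$ has a second basis of mutually orthogonal projections $E_0,\dots,E_n$, where $E_0=J/N$ and $J$ is the all-ones matrix. Define
$$
m_j=\operatorname{rank}E_j,\qquad q_j(\tau(x,y))=N\,E_j(x,y).
$$
In particular $q_0\equiv1$ and $q_j(0)=m_j>0$.

For $1\le d\le n$, Delsarte's bound $A_{\rm LP}(n,d)$ is the maximum of $\sum_t a_t$ subject to
$$
a_0=1,\qquad a_t=0\ \ (0<t<d),\qquad a_t\ge0\ \ (t\ge d),\qquad \sum_t a_tq_j(t)\ge0\ \ (0\le j\le n).
$$

Throughout, we put
$$
m=q_1(0),\qquad s=q_1(d),\qquad\text{and assume that } q_1(t)\le s\text{ for all }t\ge d.
$$
The assumption holds when $q_1$ is decreasing, as it is in [CDA]. We have $s\le m$, because $E_1$ is positive semidefinite with constant diagonal.

**Theorem 1.** *Let $u\in\{0,\dots,n\}$ and suppose that $\lambda:=q_1(u)^2/m-s>0$. Then*
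$$
A_{\rm LP}(n,d)\le\frac{m-s}{\lambda}\cdot\frac{N}{v_u}.
$$

The main theorem of [CDA], their generalized Elias–Bassalygo bound, assumes $\lambda\ge1$ and concludes that $A_{\rm LP}(n,d)\le(m-s)N/v_u$. Theorem 1 therefore contains it in full.

### Earlier work

For codes in Hamming space, the bound is due to Elias and Bassalygo [Bas]. They pass to a sphere containing many codewords and apply Johnson's bound [J] there. Bounding $A_{\rm LP}$ is a stronger statement, since a feasible point need not come from a code. Three approaches are known.

* **Dual solutions.** Aaltonen [A] gave one for the Hamming scheme. Chailloux and Debris-Alazard [CDA] gave one for all metric schemes. Theirs is the only earlier proof I know in that generality.
* **Transfer from a sphere.** Rodemich's theorem (see [D94]) compares the programs of the binary Hamming and Johnson schemes. Polyanskiy [P, Proposition 8] proves such a comparison for Schrijver's theta function of any vertex-transitive graph, by restricting a primal matrix to a subset. The smaller program must then be bounded separately.
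* **The 2026 frameworks.** Moving subspaces [O] and classical–quantum channels [AG] improve the MRRW bounds for binary codes. They include the Elias–Bassalygo and first MRRW exponents as extreme cases; see Barg [Bar]. They rely on group representations and on quantum coding converses, respectively.

### What is new

The main contribution is the proof in Section 2, which runs the classical argument directly on a feasible point of the program, in any scheme. Its ideas have precedents. The matrix form of a feasible point comes from Delsarte [D73] and Schrijver [Sch]. Restricting that matrix to a subset appears in [P]. Step 2 is the usual geometric idea behind Johnson's bound. Combining them directly removes the need for a symmetry group, a second program on the sphere, or a dual solution.

Sections 3 and 4 are not needed for Theorem 1. They show that the same argument gives the other general theorem of [CDA] and a bound sharper than theirs.

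## 2. Proof of Theorem 1

For real symmetric matrices, write $\langle P,Q\rangle=\sum_{x,y}P_{xy}Q_{xy}$, and write $P\succeq Q$ if $P-Q$ is positive semidefinite. Let $P_S$ denote the principal submatrix indexed by $S$. Two positive semidefinite matrices have nonnegative inner product, so
$$
P\succeq P'\succeq0\ \text{ and }\ Q\succeq Q'\succeq0\quad\Longrightarrow\quad\langle P,Q\rangle\ge\langle P',Q\rangle\ge\langle P',Q'\rangle. \tag{1}
$$

Let $(a_t)$ be feasible, with value $A=\sum_ta_t$. Put
$$
M=\sum_t\frac{a_t}{v_t}D_t,\qquad G=NE_1,\qquad K=G-sJ.
$$
If $\tau(x,y)=t$, then $M_{xy}K_{xy}=(a_t/v_t)(q_1(t)-s)$. Hence
$$
M_{xx}K_{xx}=m-s,\qquad M_{xy}K_{xy}\le0\quad(x\ne y). \tag{2}
$$

**Step 1: bound $M$ from below.** Since $\langle D_t,E_j\rangle=v_tq_j(t)$ and $\langle E_j,E_j\rangle=m_j$, expansion in the orthogonal basis $(E_j)$ gives
$$
M=\sum_j\Big(\sum_ta_tq_j(t)\Big)\frac{E_j}{m_j}\ \succeq\ AE_0=\frac AN\,J. \tag{3}
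$$
The terms we dropped have nonnegative coefficients by feasibility.

**Step 2: bound $K$ from below on a sphere.** Fix $o\in X$ and let $S=\{x:\tau(o,x)=u\}$, so $|S|=v_u$. Write $G\succeq0$ as the Gram matrix of vectors $\phi_x$, so that $\phi_x\cdot\phi_y=q_1(\tau(x,y))$. For every $z\in\mathbb R^S$, Cauchy–Schwarz gives
$$
q_1(u)^2\Big(\sum_{x\in S}z_x\Big)^2=\Big(\phi_o\cdot\sum_{x\in S}z_x\phi_x\Big)^2\le m\;z^{\mathsf T}G_Sz .
$$
In other words, $K_S\succeq\lambda J_S$.

**Step 3: take the inner product.** By the two steps above, (1) and (2),
$$
\frac AN\,\lambda\,v_u^2=\Big\langle\frac ANJ_S,\ \lambda J_S\Big\rangle\ \le\ \langle M_S,K_S\rangle\ \le\ (m-s)\,v_u .
$$
Dividing by $\lambda v_u^2/N$ proves the theorem. $\qquad\blacksquare$

### Comparison with the original proof

The proof in [CDA] applies weak duality to the function
$$
f=(q_1-s)\cdot(\mathbf 1_{\{u\}}\star\mathbf 1_{\{u\}}).
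$$
Its main task is to show that the transform of $f$ is nonnegative. This uses:

* two transforms, two convolutions, and the product rules connecting them;
* the nonnegativity of the Krein parameters;
* the identity $\sum_yq_{y,1}^x=q_1(0)$ for those parameters;
* an eigenfunction identity for the dual convolution;
* Jensen's inequality, with the Krein parameters as weights.

Here that task does not arise. Beyond the definitions, we used one orthogonal expansion, one Cauchy–Schwarz inequality, and (1).

### The two standard schemes

Suppose $q_1(t)=m(1-t/\beta)$. This holds in the $q$-ary Hamming scheme with $\beta=n(q-1)/q$. It also holds in the Johnson scheme of binary words of length $\ell$ and weight $w$, with $\beta=w(\ell-w)/\ell$. Theorem 1 then reads
$$
A_{\rm LP}\le\frac{d}{d-2u+u^2/\beta}\cdot\frac N{v_u}\qquad\text{whenever }d-2u+u^2/\beta>0 .
$$
This covers both Elias–Bassalygo applications in [CDA], with Johnson's classical constant.

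## 3. The MRRW bound from the same inequality

Let $\circ$ denote the entrywise product. This section also uses Schur's product theorem: if $P,Q\succeq0$, then $P\circ Q\succeq0$. The span of the $D_t$ is closed under $\circ$, so
$$
G\circ E_j=\sum_kb_{jk}E_k\qquad\text{with all }b_{jk}\ge0 .
$$
In a $Q$-polynomial scheme, $b_{jk}=0$ whenever $|j-k|>1$. This is the only part of the definition we need.

**Theorem 2.** *Let the scheme be $Q$-polynomial, and suppose that $\lambda:=q_1(u)-s>0$. Suppose that $q_r(u)\le0$ for some $r$, and take the least such $r$. Then*
$$
A_{\rm LP}(n,d)\le\frac{m-s}{\lambda}\sum_{j<r}m_j .
$$

The MRRW theorem of [CDA] follows from the case $\lambda\ge1$, with $u=r^\perp$ in their notation.

*Proof.* Keep $A,M,G,K$ as in Section 2. Suppose a matrix $P\succeq0$ satisfies $K\circ P\succeq\lambda P$. By (3) and Schur's theorem, $M\circ P\succeq\frac ANP$. So (1) and (2) give
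$$
\frac AN\,\lambda\,\langle P,P\rangle\ \le\ \langle M\circ P,\ K\circ P\rangle\ \le\ (m-s)\sum_xP_{xx}^2. \tag{4}
$$
Step 3 above is this inequality with $P=\mathbf 1_S\mathbf 1_S^{\mathsf T}$.

Now let $h_j=q_j(u)/m_j$. As in Step 1, $D_u/v_u=\sum_jh_jE_j$. We take the truncation
$$
P=\sum_{j<r}h_jE_j .
$$
Its coefficients are positive and $r\ge1$. So $P$ is nonzero and positive semidefinite, of rank $\sum_{j<r}m_j$.

Comparing entries shows that $G\circ D_u=q_1(u)D_u$. Equivalently, $\sum_jh_jb_{jk}=q_1(u)h_k$ for all $k$. The coefficient of $E_k$ in $G\circ P$ is $\sum_{j<r}h_jb_{jk}$, which is nonnegative for every $k$. For $k<r$ it equals
$$
q_1(u)h_k-h_rb_{rk}\ \ge\ q_1(u)h_k .
$$
Hence $G\circ P\succeq q_1(u)P$, that is, $K\circ P\succeq\lambda P$.

Finally, $P$ has constant diagonal. Cauchy–Schwarz applied to its nonzero eigenvalues gives
$$
\sum_xP_{xx}^2=\frac{(\operatorname{tr}P)^2}{N}\le\frac{\operatorname{rank}P}{N}\,\langle P,P\rangle .
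$$
Substituting this into (4) finishes the proof. $\qquad\blacksquare$

The choice of $P$ is classical. It is the Christoffel–Darboux kernel of [MRRW], also used in [CDA], and is closely related to the eigenvector of Barg and Nogin [BN]. Similar rank arguments appear in [Sam] and [Bar]. The point here is that both theorems of [CDA] are instances of the one-line inequality (4).

## 4. Using all spheres at once

Theorem 1 uses a single radius. With suitable weights, the denominators for different radii can be added. Radial weights of this kind go back to Blichfeldt's bound for sphere packings [Bl].

**Theorem 3.** *Suppose $0\le s<m$, and let $U=\{t:q_1(t)>\sqrt{ms}\}$. Then*
$$
A_{\rm LP}(n,d)\le\frac{(m-s)N}{Z},\qquad\text{where}\quad Z=\sum_{t\in U}v_t\Big(\frac{q_1(t)^2}{m}-s\Big).
$$

*Proof.* Since $0\in U$, we have $Z>0$. Let $B=\{x:\tau(o,x)\in U\}$. For $x\in B$ put
$$
\alpha_x=\frac{\phi_o\cdot\phi_x}{\sqrt m}>\sqrt s,\qquad w_x=\sqrt{\alpha_x^2-s},
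$$
so that $Z=\sum_{x\in B}w_x^2$.

As in Step 2, Cauchy–Schwarz gives $G_B\succeq\alpha\alpha^{\mathsf T}$. Applied to the plane vectors $(w_x,\sqrt s)$ and $(w_y,\sqrt s)$, it also gives $\alpha_x\alpha_y-s\ge w_xw_y$.

The matrix $W=(w_xM_{xy}w_y)_{x,y\in B}$ is positive semidefinite and has nonnegative entries. Using (2) for the first inequality and (3) for the last, we obtain
$$
(m-s)Z\ \ge\ \langle W,K_B\rangle\ \ge\ \langle W,\ \alpha\alpha^{\mathsf T}-sJ_B\rangle\ \ge\ \sum_{x,y\in B}M_{xy}w_x^2w_y^2\ \ge\ \frac ANZ^2 .\qquad\blacksquare
$$

For example, take the binary Hamming scheme with $n$ even and $d=n/2$. Then $m=n$, $s=0$, and
$$
Z=\frac1n\sum_{t<n/2}\binom nt(n-2t)^2=2^{n-1}.
$$
Theorem 3 gives $A_{\rm LP}(n,n/2)\le2n$. This is Plotkin's bound, which is attained whenever a Hadamard matrix of order $n$ exists. The best single radius gives only a bound of order $n^{3/2}$.

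## References

[A] M. Aaltonen, doctoral thesis, University of Turku, 1981; cited here through [CDA] and [Bar].

[AG] O. Alrabiah and V. Guruswami, *Binary code rate bounds via classical–quantum channels*, arXiv:2608.09347 (2026).

[Bar] A. Barg, *Comments on the recent improvements of the MRRW bounds*, arXiv:2609.01860 (2026).

[Bas] L. A. Bassalygo, *New upper bounds for error correcting codes*, Problemy Peredachi Informatsii 1 (1965).

[Bl] H. F. Blichfeldt, *The minimum value of quadratic forms, and the closest packing of spheres*, Math. Ann. 101 (1929).

[BN] A. Barg and D. Nogin, *Spectral approach to linear programming bounds on codes*, Probl. Inf. Transm. 42 (2006); arXiv:cs/0512025.

[CDA] A. Chailloux and T. Debris-Alazard, *New solutions to Delsarte's dual linear programs*, IEEE Trans. Inform. Theory 71 (2025), 297–316; arXiv:2405.07666.

[D73] P. Delsarte, *An algebraic approach to the association schemes of coding theory*, Philips Res. Rep. Suppl. 10 (1973).

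[D94] P. Delsarte, *Application and generalization of the MacWilliams transform in coding theory*, Proc. 15th Symposium on Information Theory in the Benelux (1994).

[J] S. M. Johnson, *A new upper bound for error-correcting codes*, IRE Trans. Inform. Theory 8 (1962).

[MRRW] R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, *New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities*, IEEE Trans. Inform. Theory 23 (1977).

[O] OpenAI, *Ten Advances in Mathematics and Theoretical Computer Science*, Chapter 2 (2026).

[P] Y. Polyanskiy, *On metric properties of maps between Hamming spaces and related graph homomorphisms*, arXiv:1503.02779.

[Sam] A. Samorodnitsky, *One more proof of the first linear programming bound for binary codes and two conjectures*, Israel J. Math. 256 (2023); arXiv:2104.14587.

[Sch] A. Schrijver, *A comparison of the Delsarte and Lovász bounds*, IEEE Trans. Inform. Theory 25 (1979).
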